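# Forward dijet azimuthal distributions and one-loop multiple-scattering amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop amplitudes for $q\to qg$, $g\to gg$ and $g\to q\bar q$ in the small-$x$ field of a hadron or nucleus, for any number of colours and to all orders in the field. They supply the virtual corrections missing from the next-to-leading-order cross section for forward dijets, at any azimuthal separation.

&nbsp;

The azimuthal angle $\Delta\phi$ between two forward jets is one of the main probes of small-$x$ QCD at the LHC. Hautmann and Jung [1] found in $ep$ data that its distribution away from $\Delta\phi=\pi$ is sensitive to the transverse momentum dependence of the hard matrix element. Their calculation uses the tree-level off-shell matrix elements of high-energy factorization [2]. These are the first term in an expansion in the target field, which can be summed by means of Wilson lines, see e.g. [3].

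With Wilson lines, next-to-leading-order (NLO) results exist for dijets initiated by a photon [4]. For an incoming parton they exist for single particles and for Drell–Yan plus jet production [5], and shower matching has begun [6]. For hadronic dijets the real corrections were computed in [7,8], and Ref. [8] lists the virtual corrections as missing in both the quark and the gluon channel. One-loop results are available for single gluon exchange with the target [9] and for the back-to-back Sudakov logarithms [10].

In this article we obtain the virtual corrections in all channels, without either approximation. We first state the amplitudes and the finite NLO cross section. We then derive them and test them analytically.

We use light-front perturbation theory [11] for massless QCD with $N$ colours and $n_f$ flavours, in the gauge $n\cdot A=A^+=0$. A parton $a$ with momentum $P^+$ and no transverse momentum meets the target at $x^+=0$. Every parton present at that time acquires a Wilson line $U(x)$, which we take to be smooth and equal to 1 outside a bounded region. There are $d=2-2\epsilon$ transverse dimensions and gluon polarizations. All gluon lines, including instantaneous ones, have $|k^+|>z_0P^+$. Terms that vanish for $\epsilon\to0$ or $z_0\to0$ are dropped.

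For a set $X$ of partons with momentum fractions $z_i$ and transverse positions $x_i$, let

$$
w=\sum_i z_ix_i,\qquad E_X=\sum_i z_i(x_i-w)^2,\qquad U_X=\bigotimes_i U_i(x_i).
$$

The incoming parton has $z_a=1$, position $x_a=w$ and Wilson line $U_a$. We write the $S$-matrix element for $m$ outgoing partons as $4\pi\delta(1-\sum z_i)M_m$, where for $d=2$

$$
M_m=\Big(\frac{-i}{2\pi}\Big)^{m-1}\int\prod_{i=1}^m\big(z_i\,d^2x_i\,e^{-ik_i\cdot x_i}\big)\,A_m(X).
\tag{1}
$$

The subscript is omitted for $m=2$.

The Hamiltonian is $H=H_0+V_3+V_4$, with $H_0=\sum k_i^2/z_i$, cubic vertices $V_3$, and quartic or instantaneous vertices $V_4$. We need three connected tree functions,

$$
\begin{aligned}
S_2(X)&=E_X^{-1}\langle X|V_3|a\rangle,\\
S_3(X)&=E_X^{-1}\langle X|V_4+V_3(E_X-H_0)^{-1}V_3|a\rangle,\\
W(X,Y)&=\langle X|V_4+V_3(E_Y-H_0)^{-1}V_3|Y\rangle .
\end{aligned}
\tag{2}
$$

These are *momentum-space* matrix elements, without their conservation delta functions, evaluated at $k_i=z_i(x_i-w)$. They are matrices in colour, flavour and helicity, and rational functions of the positions.

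The functions $S_2$ and $S_3$ are the usual timelike $1\to2$ and $1\to3$ splitting amplitudes, see e.g. [12]. The function $-W$ is the sum of the $2\to2$ tree graphs with propagators

$$
\frac{\sum\varepsilon^\mu\varepsilon^{\nu*}}{t}+\frac{n^\mu n^\nu}{(n\cdot k)^2},
\qquad
\frac{\sum u\bar u}{t}+\frac{n\cdot\gamma}{2n\cdot k}.
$$

In the annihilation graph $t=E_Y$. In an exchange graph $t=-zz'(x-y)^2$, where $(z',y)\in Y$ and $(z,x)\in X$ are the legs at the vertex with $z'>z$. The Born amplitude [3] is

$$
A^{(0)}=U_XS_2-S_2U_a .
\tag{3}
$$

The splitting of a parton $i$ into a pair is integrated with the measure

$$
\int_i=\frac12\sum_{\rm states}\int_0^1\frac{d\zeta}{4\pi\zeta\bar\zeta}\int\frac{d^2p}{(2\pi)^2},\qquad \bar\zeta=1-\zeta,
$$

subject to the gluon cutoff. The sum runs over ordered pairs. The daughters have fractions $z_i\zeta$ and $z_i\bar\zeta$, and positions $x_i+p/(z_i\zeta)$ and $x_i-p/(z_i\bar\zeta)$. We call the resulting configuration $Y$. The splitting amplitude of the pair is $S_{2,i}=\zeta\bar\zeta\,V_3/p^2$.

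Let $\hat\alpha=\alpha_s(\mu)/2\pi$ in the $\overline{\rm MS}$ scheme, let $C_i$ be the Casimirs, and put

$$
\begin{gathered}
\gamma_q=\tfrac32C_F,\quad \gamma_g=\tfrac{11}6N-\tfrac13n_f,\quad
\kappa_q=\tfrac72C_F,\quad \kappa_g=\tfrac{67}{18}N-\tfrac59n_f,\\
\ell_i=\ln\frac{z_i}{z_0},\qquad \Gamma_i=2C_i\ell_i-\gamma_i,\qquad
\nu_i=C_i\Big(\ell_i^2+\frac{\pi^2}3\Big)-\kappa_i,\\
t_{12}=\tfrac12(C_a-C_1-C_2),\qquad t_i=C_i+t_{12},\qquad \Lambda=\ell_1+\ell_2,\\
L=\ln(\mu^2z_1z_2x_{12}^2/b_0^2),\qquad b_0=2e^{-\gamma_E}.
\end{gathered}
$$

**Our main result** is that the renormalized amplitude for $a\to1+2$ through order $g^3$ is

$$
\boxed{\;
\begin{aligned}
A&=\Big[1+\hat\alpha\,\frac{\Gamma_a+\Gamma_1+\Gamma_2}{2\epsilon}\Big]A^{(0)}+A^{(1)},\\
A^{(1)}&=\hat\alpha\,h\,A^{(0)}+A_{\rm flip}+I_2+I_3 .
\end{aligned}\;}
\tag{4}
$$

The pole multiplies the $d$-dimensional Born amplitude. The coefficient $h$ is

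$$
\begin{aligned}
h&=D\,(L+i\pi)+\Gamma_aL+\nu_a+\rho,\qquad D=\tfrac12(\Gamma_1+\Gamma_2-\Gamma_a+\gamma_g),\\
\rho&=-\tfrac12t_{12}(\Lambda^2+\pi^2)-\sum_{i=1,2}t_i\big[\tfrac12\ln^2z_i+{\rm Li}_2(1-z_i)\big]+R ,
\end{aligned}
\tag{5}
$$

with

$$
R=\begin{cases}
\frac14(N+1/N)\,z_g & q^\pm\to q^\pm g^\pm,\\
\frac16(N-n_f)\,z_1z_2 & g^\pm\to g^\pm g^\pm,\\
\frac{38}9N-4C_F-\frac59n_f & g\to q\bar q,\\
0&\text{otherwise.}
\end{cases}
\tag{6}
$$

Antiquarks follow by charge conjugation. The two integrals are

$$
\begin{aligned}
I_2=\int_a\Big\{&\frac{W(X,Y)\,U_Y-U_X\,W(X,Y)}{E_Y-E_X+i0}\,S_2(Y)\\
&-\theta(E_X-E_Y)\,A^{(0)}(X)\,S_2^\dagger(Y)S_2(Y)\Big\},
\end{aligned}
\tag{7}
$$

$$
I_3=\sum_{i=1,2}\int_i\big(S_{2,i}^\dagger\,U_Y-U_X\,S_{2,i}^\dagger\big)\,S_3(Y).
\tag{8}
$$

Each is a convergent three-dimensional integral at $d=2$.

The term $A_{\rm flip}$ occurs only for $g^\pm\to g^\mp g^\mp$. With $\hat x=x_{12}/|x_{12}|$, the polarization tensor in the three-gluon function $S_2$ is

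$$
\tau=\hat x^{i_1}\delta^{i_2i_a}/z_1+\hat x^{i_2}\delta^{i_1i_a}/z_2-\hat x^{i_a}\delta^{i_1i_2}.
$$

Let $S_f$ be $S_2$ with $\tau$ replaced by the traceless part of $\hat x^{i_1}\hat x^{i_2}\hat x^{i_a}$. Then

$$
A_{\rm flip}=-\tfrac13\hat\alpha\,(N-n_f)\,(U_XS_f-S_fU_a).
\tag{9}
$$

To form the cross section we also need the real amplitude [7,8], which in this notation is

$$
A_3=U_XS_3-S_3U_a-\sum_{\rm pairs}S_{2,i}\,A^{(0)} .
\tag{10}
$$

In the last term $A^{(0)}$ is evaluated with the pair merged into its parent $i$.

Let $J$ be an infrared and collinear safe observable that requires two jets in a fixed forward acceptance, for instance a bin in $\Delta\phi$. Let $d\Pi_m$ be the measure $4\pi\delta(1-\sum z_i)\prod_i dz_i\,d^2k_i/(16\pi^3z_i)$, summed over final states and divided by $m!$. Angle brackets denote the average over the target and over initial spin and colour. With $\sigma_a^{(0)}=\int d\Pi_2\,J\langle|M^{(0)}|^2\rangle$, the NLO cross section is

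$$
\begin{aligned}
\sigma[J]=\lim_{\lambda\to0}\sum_a\int dx\,\Big\{&f_a\int d\Pi_2\,J\,\big\langle(1+\hat\alpha c)|M^{(0)}|^2+2\,{\rm Re}\,M^{(0)\dagger}M^{(1)}\big\rangle\\
&+f_a\int_\lambda d\Pi_3\,J\,\langle|M_3|^2\rangle\\
&-\hat\alpha\,\sigma_a^{(0)}\sum_b\Big(P_{ab}\ln\frac{\mu^2}{\lambda^2}+P'_{ab}\Big)\otimes f_b\Big\},
\end{aligned}
\tag{11}
$$

$$
c=-(\Gamma_a+\Gamma_1+\Gamma_2)\ln\frac{\mu^2}{\lambda^2}+e_1+e_2,\qquad e_q=\frac{C_F}2,\quad e_g=\frac{n_f}6 .
$$

Here $f_a(x,\mu)$ are the $\overline{\rm MS}$ densities of the projectile and $P_{ab}$ are the DGLAP kernels. Their $O(\epsilon)$ parts are $P'_{qq}=-C_F(1-z)$, $P'_{gq}=-C_Fz$, $P'_{qg}=-z(1-z)$ and $P'_{gg}=0$. In the real term every $|k_i|$, and the relative momentum $|p|$ of every pair, exceeds $\lambda$. The cutoff $z_0P^+$ is common to all terms.

The derivation of (4) has four steps. **The first step** reduces all the loop graphs to one known function and to products of trees. At order $g^3$ one, two or three partons cross the target, so that

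$$
A(X)=\Phi(X)\,U_a+\sum_{m=2,3}\int_Y\Omega_m(X,Y)\,U_Y\,\Psi_m(Y).
\tag{12}
$$

Here $\Psi_m$ is the $m$-parton wave function of the incoming state. The factors $\Phi$ and $\Omega_m$ are the overlaps of the outgoing state with one and with $m$ bare partons. The field renormalization constants equal 1, since their corrections are scaleless.

For $U=1$, Eq. (12) is the overlap of two eigenstates of $H$ with different eigenvalues, and it vanishes. This constraint was used for the real amplitudes in [7,8]. We multiply it from the left by $U_X$ and subtract it from (12):

$$
A=\Phi\,U_a-U_X\Phi+\sum_{m=2,3}\int_Y\big(\Omega_mU_Y-U_X\Omega_m\big)\Psi_m .
\tag{13}
$$

At lowest order $\Omega_2$ is the identity, which cancels in the bracket. The one-loop part of $\Psi_2$ therefore drops out. Only $\Phi$ is needed at one loop.

**The second step** performs the Fourier transforms of the trees by inverting light-front time. The idea comes from the spacelike–timelike correspondence for soft gluons [13]. A duality of the same kind, with exact kinematics, was found for gluons of equal helicity in [14]. We need it for all partons and for the $2\to2$ kernel.

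Let $V(s)=e^{iH_0s}Ve^{-iH_0s}$, where $V$ is a vertex with $j=3$ or 4 legs. The vertex is local at a transverse point $u$. It is a Galilean-invariant homogeneous polynomial of degree $4-j$ in the transverse momenta. For $d=2$ an incoming leg at $y$ carries the free kernel

$$
\frac{z}{4\pi is}\,e^{iz(u-y)^2/4s},
$$

and an outgoing leg carries its complex conjugate. The momentum of the leg acts as $z(u-y)/2s$.

By Galilean invariance $u$ drops out of the polynomial, which becomes $(-2s)^{j-4}$ times its value at $k=zy$. The terms $u^2$ in the exponent cancel by conservation of $z$. The $u$ integral then gives $(4\pi s)^2\delta^2(\sum zx-\sum z'y)$, and the remaining phase is $e^{-i(E_X-E_Y)/4s}$. For both values of $j$ the powers of $s$ combine to $1/4s^2$. Hence

$$
V(s)\,ds=F^\dagger\,V(s')\,F\,ds',\qquad s'=-\frac1{4s},
\tag{14}
$$

where the unitary operator $F$ acts on each parton as $F|x,z\rangle=(iz/2\pi)\,|k=zx,z\rangle$.

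The map $s\to s'$ exchanges the half-lines $s>0$ and $s<0$ and preserves time ordering on each. Thus tree-level evolution after the target, in position space, equals evolution before the target in momentum space, and conversely. The factors from $F$ produce the normalization (1) and the measure $\int_i$, and we obtain

$$
\Psi_m=S_m,\qquad \Phi^{(0)}=-S_2,\qquad
\Omega_2^{\rm conn}=\frac{W}{E_Y-E_X+i0},\qquad \Omega_3=\sum_iS_{2,i}^\dagger .
\tag{15}
$$

This gives (3), (8) and the first term of (7). It also gives (10), in which the coefficient of $U_a$ is fixed by the vanishing of $A_3$ at $U=1$.

**The third step** evaluates $\Phi$. In momentum space $\Phi$ is the sum of the light-cone-gauge graphs for the decay of one off-shell parton into a pair of squared mass $E$. This is the timelike splitting amplitude, known at one loop [15]. Without the cutoff, for helicities allowed at tree level, its unrenormalized value is

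$$
\Phi=S_2\Big[1+\hat\alpha\,c_\Gamma\Big(\frac{\mu^2}{-E-i0}\Big)^\epsilon r\Big],\qquad
c_\Gamma=e^{\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)},
$$

$$
r=\frac{t_{12}}{\epsilon^2}+\sum_{i=1,2}t_i\Big[\frac{\ln z_i}\epsilon-\frac{\ln^2z_i}2-{\rm Li}_2(1-z_i)\Big]
+\frac{\gamma_a+\gamma_g-\gamma_1-\gamma_2}{2\epsilon}+R .
\tag{16}
$$

For three gluons, $R$ and the helicity flip together amount to adding $\frac16\hat\alpha(N-n_f)\,\hat k^{i_a}(2\hat k^{i_1}\hat k^{i_2}-\delta^{i_1i_2})$ to $\tau$, where $k$ is the relative momentum. These are the only loop results we take from the literature.

We must remove from (16) the gluons with fraction $\xi<z_0$. At fixed $z_1,z_2$ only one line can be soft. Call its transverse momentum $q$, and set $v_i=k_i/z_i$ and $v=v_1-v_2$. Attaching a propagating soft gluon to a quartic vertex costs a positive power of $\xi$. Two classes of graphs remain.

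The first class consists of the parent self-energy and the exchanges between parent and daughter. For $q=O(1)$ every $q$-dependent denominator is dominated by $q^2/\xi$, and the expansion in $\xi$ gives scaleless integrals. For small $q$, in the frame $k_1+k_2=0$, the sum of these graphs is proportional to

$$
\int\frac{d\xi}\xi\int\frac{d^dq}{q^2-\xi E-i0}\Big[-C_a+\sum_it_i\,\frac{q\cdot(q-\xi v_i)}{(q-\xi v_i)^2}\Big].
$$

The region $q^2\sim\xi$ cancels because $t_1+t_2=C_a$. The region $q\sim\xi$ is power suppressed.

The second class is the exchange between the daughters. Let $E'$ be the squared mass of the pair before the exchange. By current conservation, the gauge terms of the propagator are proportional to $E-E'$. They cancel the two-parton denominator and leave a scaleless integral. The term $g^{\mu\nu}$ is unsuppressed only for $q\sim\xi$, where $E-E'=\xi v^2-2q\cdot v$. Relative to $S_2$, its two time orderings give

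$$
\frac{g^2}\pi\,t_{12}\,v^2\int_0^{z_0}d\xi\int\frac{d^dq}{(2\pi)^d}\,\frac1{q^2\,(\xi v^2-2q\cdot v+i0)} .
\tag{17}
$$

We combine the denominators with a parameter $\beta\in(0,\infty)$. The $q$ integral is then $(4\pi)^{\epsilon-1}\Gamma(1+\epsilon)(v^2)^{-1-\epsilon}$ times

$$
\begin{aligned}
\int_0^\infty d\beta\,[\beta(\xi-\beta)+i0]^{-1-\epsilon}
&=\xi^{-1-2\epsilon}\big[{\rm B}(-\epsilon,-\epsilon)-e^{-i\pi\epsilon}{\rm B}(-\epsilon,1+2\epsilon)\big]\\
&=\xi^{-1-2\epsilon}\,{\rm B}(-\epsilon,-\epsilon)\,\frac{e^{i\pi\epsilon}}{2\cos\pi\epsilon}.
\end{aligned}
$$

Integrating over $\xi$ and using $v^2=E/z_1z_2$, we find that the cutoff replaces $r$ by

$$
r_0=r-\frac{t_{12}\,e^{\epsilon\Lambda}}{\epsilon^2\cos\pi\epsilon}=\frac D\epsilon+\rho .
\tag{18}
$$

The Fourier transform of $k/(k^2)^{1+\epsilon}$ equals that of $k/k^2$ multiplied by $(x_{12}^2/4)^\epsilon\,\Gamma(1-2\epsilon)/[\Gamma(1-\epsilon)\Gamma(1+\epsilon)]$. In position space $c_\Gamma(\mu^2/E)^\epsilon$ therefore becomes $e^{\epsilon L}[1+O(\epsilon^2)]$. The first two terms of (13) give

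$$
\big[1+\hat\alpha\,e^{\epsilon(L+i\pi)}\,r_0\big]A^{(0)}+A_{\rm flip}.
\tag{19}
$$

The sign in (9) arises because $e^{im\varphi}/|k|$ transforms into $i^{|m|}e^{im\varphi}/(2\pi|x|)$. The tree has $|m|=1$, whereas the flip term has $|m|=3$.

**The fourth step** isolates the divergences of the integrals in (13). We count powers at fixed $X$. For $d\ne2$ the calculation leading to (14) has an extra factor proportional to $|s|^{(j-2)\epsilon}$ at each vertex, which changes these powers only by $O(\epsilon)$.

At large $p$ we have $S_2=O(p^{-1})$, $S_3=O(p^{-2})$ and $W=O(1)$, so both integrands are $O(p^{-3})$. Where an exchanged line goes on shell, or a daughter meets the spectator, they grow as one inverse distance, which is integrable. The pole at $E_Y=E_X$ is defined by its $i0$. Soft quarks are integrable in $\zeta$, and soft gluons are cut off.

There remains the point $p=0$, where the kernels for both $m=2$ and $m=3$ are $O(p^{-2})$. For $m=3$ the bracket in (8) vanishes there by colour conservation, so the integral converges. For $m=2$ the singularity comes only from the annihilation graph. In momentum space, for any $d$, this graph contributes to $\Omega_2$ the term

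$$
\frac{V_3(k)\,V_3^\dagger(k')}{E\,(E-E'+i0)}\;\longrightarrow\;\Phi^{(0)}(k)\,\Psi_2^{(0)\dagger}(k')\qquad(E'\to\infty).
$$

The integrand at small separation is thus $A^{(0)}(X)\,\Psi_2^{(0)\dagger}\Psi_2^{(0)}(Y)$, up to integrable terms. We subtract this for $E_Y<E_X$ and let $d\to2$, which gives (7).

The subtracted term must be added back in $d$ dimensions. The probability for a parton $i$ to be a pair of size $y$ is

$$
\hat\alpha\,e^{\epsilon\gamma_E}\Gamma(1-\epsilon)\Big(\frac{\mu^2y^2}4\Big)^\epsilon\frac{dy^2}{y^2}\,P_i(\zeta,\epsilon)\,d\zeta,
$$

$$
P_q=C_F\Big[\frac{1+\bar\zeta^2}\zeta-\epsilon\zeta\Big],\qquad
P_g=N\Big[\frac\zeta{\bar\zeta}+\frac{\bar\zeta}\zeta+\zeta\bar\zeta\Big]+\frac{n_f}2\Big[1-\frac{2\zeta\bar\zeta}{1-\epsilon}\Big].
$$

Its integral over $z_i\zeta\bar\zeta y^2<E_X$ is $\hat\alpha\,e^{\epsilon L}N_i$, with

$$
N_i=\frac1\epsilon\int d\zeta\,P_i(\zeta,\epsilon)\,(z_i\zeta\bar\zeta)^{-\epsilon}=\frac{\Gamma_i}\epsilon-\Gamma_i\ln z_i+\nu_i .
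\tag{20}
$$

We add $\hat\alpha e^{\epsilon L}N_aA^{(0)}$ and the coupling counterterm $-\hat\alpha\gamma_gA^{(0)}/2\epsilon$ to (19). The residue of the pole is $D+\Gamma_a-\gamma_g/2=(\Gamma_a+\Gamma_1+\Gamma_2)/2$, and the finite part is $h$. This completes the derivation of (4).

Equation (11) now follows from the collinear factorization of the real amplitudes, whose only singularities at fixed $z_0$ are collinear. A final-state pair with $|p|<\lambda$ multiplies the Born term by

$$
-\frac{\hat\alpha}\epsilon\Big(\frac{\mu^2}{\lambda^2}\Big)^\epsilon\int d\zeta\,P_i(\zeta,\epsilon)
=\hat\alpha\Big[-\Gamma_i\Big(\frac1\epsilon+\ln\frac{\mu^2}{\lambda^2}\Big)+e_i\Big].
$$

For initial-state emission the kernel with the gluon cutoff is $P_{ab}+\epsilon P'_{ab}+\Gamma_a\delta_{ab}\delta(1-z)$, with the same prefactor. The $\overline{\rm MS}$ counterterm of $f_a$ removes the pole proportional to $P_{ab}$. The remaining poles add up to $-\hat\alpha(\Gamma_a+\Gamma_1+\Gamma_2)/\epsilon$ and cancel those of (4). The finite terms are those displayed in (11).

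The same ingredients determine the one-loop wave function that dropped out of (13), and this provides **a test of the finite constants**. For tree-allowed helicities, scale invariance lets us write its unrenormalized relative correction as $\hat\alpha c_\Gamma(\mu^2/E)^\epsilon\psi$ in momentum space, or $\hat\alpha e^{\epsilon L}\psi$ in position space. Equation (12) at $U=1$, divided by the tree wave function, reads

$$
\psi-e^{i\pi\epsilon}r_0+(N_1+N_2-N_a)+G=0 .
$$

Here $G$ is the finite integral of the kernels (15), after the three regions near $p=0$ have been subtracted as in (20).

Now insert a complete set of incoming scattering states into the vanishing overlap of a bare parton with a bare pair, this time in momentum space. By (14) the integrands at $d=2$ are the same, and so is $G$. The subtracted regions now involve $dp^2/(p^2)^{1+\epsilon}$ and give $-N_i$ in place of $N_i$. The splitting amplitude has the opposite $i0$, and the tree wave function is $-S_2$. Hence

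$$
-\psi+e^{-i\pi\epsilon}r_0-(N_1+N_2-N_a)+G=0 .
$$

Subtracting the two relations gives, in every channel,

$$
\psi=r_0+N_a-N_1-N_2 .
\tag{21}
$$

For a photon, $N_a=0$, $t_{12}=-C_F$, and $r=-C_F(1/\epsilon^2+3/2\epsilon+4)$ is the quark form factor. Equations (18), (20) and (21) then yield

$$
\frac{e^{\epsilon L}\psi}{C_F}=\Big(\frac32-\Lambda\Big)\Big[\frac1\epsilon+\ln\frac{\mu^2x_{12}^2}{b_0^2}\Big]+\frac12\ln^2\frac{z_1}{z_2}-\frac{\pi^2}6+3 .
$$

This agrees in every term with Beuf's direct calculation, Eq. (19) of [16]. The quark wave function was computed at one loop in [17]. We have not compared (21) with that result.

A second test concerns **the dependence on $z_0$**, and involves the Wilson lines in (7) and (8). Consider a gluon with $\xi\to0$ at position $y$, and extract the measure $(\alpha_s/\pi^2)\,d^2y\,d\xi/\xi$. Put $\Delta_i=(y-x_i)^2$ and $K_{ij}=(y-x_i)\cdot(y-x_j)/\Delta_i\Delta_j$, and let $T_i$ be the colour charges.

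At fixed $y$, the integrand of $I_3$ becomes

$$
\sum_{i,j=1,2}K_{ij}\big[U^{cb}(y)\,T_i^cU_XT_j^b-U_X\,T_i\!\cdot\!T_j\big]S_2 .
$$

The annihilation graph in $I_2$, with its subtraction, gives $-K_{aa}S_2[U^{cb}(y)T_a^cU_aT_a^b-C_aU_a]$. The exchange graph gives $[T_1\!\cdot\!T_2,U_X]S_2$ times

$$
\Big[-\frac1{2\Delta_1}+\frac{x_{12}^2}{2\Delta_1(\Delta_2-\Delta_1+i0)}\Big]+(1\leftrightarrow2)
=-K_{12}-i\pi\,\frac{x_{12}^2}{\Delta_1}\,\delta(\Delta_1-\Delta_2).
$$

The last term integrates to $-i\pi^2$. The others add up to the Balitsky–JIMWLK kernel [18] acting on the Born amplitude,

$$
\begin{aligned}
{\cal K}(y)A^{(0)}={}&\sum_{i,j=1,2}K_{ij}\big[U^{cb}(y)\,T_i^cU_XT_j^b-\tfrac12\{T_i\!\cdot\!T_j,U_X\}\big]S_2\\
&-K_{aa}\,S_2\big[U^{cb}(y)\,T_a^cU_aT_a^b-C_aU_a\big].
\end{aligned}
\tag{22}
$$

Beyond a large radius $y_0$ we have $U(y)=1$, but we must keep the recoil $u=\xi y$. Let $X_i$ be $X$ with $x_i\to x_i-u/z_i$. Let $X_{12}$ be $X$ with $x_1\to x_1+u/z_1$ and $x_2\to x_2-u/z_2$. The terms with $U_XS_2(X_i)$ cancel between $I_2$ and $I_3$, and the integrand is $1/y^2$ times

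$$
\begin{aligned}
&\sum_iT_i^cA^{(0)}(X_i)\,T_a^c-T_1\!\cdot\!T_2\,A^{(0)}(X_{12})\\
&+t_{12}\big[U_XS_2(X_{12})-S_2(X_{12})U_a\big]-C_a\,\theta(E_X-\xi y^2)\,A^{(0)}(X).
\end{aligned}
\tag{23}
$$

In momentum space the shifts in the first line become phases. At $\xi=z_0$ they are integrated with

$$
\int_{|u|>z_0y_0}\frac{d^2u}{u^2}\,e^{iu\cdot v}=-\pi\,{\cal L}(v),\qquad {\cal L}(v)=\ln\frac{z_0^2y_0^2v^2}{b_0^2}.
$$

Since $S_2$ is linear in $x_{12}/x_{12}^2$, the angular average of $S_2(X_{12})$ is $S_2(X)\,\theta(z_1z_2|x_{12}|-|u|)$. The second line of (23) therefore contributes

$$
\frac{\alpha_s}\pi\Big[t_{12}\Big(\Lambda+\ln\frac{E_X}{y_0^2}\Big)-C_a\Big(\ell_a+\ln\frac{E_X}{y_0^2}\Big)\Big]A^{(0)} .
$$

On the other hand, (5) gives $\partial h/\partial\ln(1/z_0)=2C_a(L+\ell_a)-2t_{12}(L+\Lambda+i\pi)$. The terms $\Lambda$, $\ell_a$ and $\ln E_X$ cancel in the sum. For $y_0\to\infty$ we are left with

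$$
\begin{aligned}
\frac{\partial M^{(1)}}{\partial\ln(1/z_0)}={}&\frac{\alpha_s}{\pi^2}\int_{|y|<y_0}d^2y\;{\cal K}(y)M^{(0)}
+\frac{\alpha_s}\pi\Big\{[{\cal L}(v)-i\pi]\,T_1\!\cdot\!T_2\,M^{(0)}\\
&-\sum_i{\cal L}(v_i)\,T_i^cM^{(0)}T_a^c+\frac{C_a+C_1+C_2}2\ln\frac{\mu^2y_0^2}{b_0^2}\,M^{(0)}\Big\}.
\end{aligned}
\tag{24}
$$

The Coulomb phase drops out of the cross section. A real gluon at $|y|>y_0$ is emitted with amplitude proportional to $\sum_ie^{i\xi v_i\cdot y}T_i^cM^{(0)}-M^{(0)}T_a^c$. The cross terms of its square cancel the terms ${\cal L}$ in (24). The diagonal terms cancel the last logarithm, together with the $z_0$ dependence of the pole in (4).

At $|y|<y_0$, real emission gives the real part of the JIMWLK kernel [7,8], and (22) supplies the virtual part. The whole cutoff dependence of (11) is thus one step of small-$x$ evolution of the Born cross section, and is absorbed into the target average.

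Equation (11) takes the hadronic dijet $\Delta\phi$ distribution to NLO with the full dependence on the transverse momentum from the target. It includes the interference of radiation with any number of Coulomb exchanges with the target field. It is a fixed-order result for a dilute projectile and an eikonal target. Near $\Delta\phi=\pi$ the Sudakov logarithms [10] still require resummation. We have not evaluated (11) numerically, and make no claim about the size of the correction.

Apart from dijets, the amplitudes (4) enter forward dihadron correlations at NLO and the real–virtual part of single forward jet production at the next order. They are also the virtual input needed to extend shower matching [6] to two jets. Heavy flavours need a separate treatment, because (14) holds only for massless partons.

## References

[1] F. Hautmann and H. Jung, arXiv:0808.3471; arXiv:0805.1049.

[2] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135.

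[3] C. Marquet, arXiv:0708.0231; F. Dominguez, C. Marquet, B.-W. Xiao and F. Yuan, arXiv:1101.0715.

[4] P. Caucal, F. Salazar and R. Venugopalan, arXiv:2108.06347; P. Taels, T. Altinoluk, G. Beuf and C. Marquet, arXiv:2204.11650; F. Bergabo and J. Jalilian-Marian, arXiv:2207.03606.

[5] G. A. Chirilli, B.-W. Xiao and F. Yuan, arXiv:1112.1061; P. Taels, arXiv:2308.02449.

[6] *Matching next-to-leading-order Color Glass Condensate to parton showers in forward pA collisions*, arXiv:2612.19884.

[7] E. Iancu and Y. Mulian, arXiv:2009.11930.

[8] P. Caucal, M. Guerrero Morales and F. Salazar, arXiv:2604.07509.

[9] M. Canay and V. Del Duca, arXiv:2103.16593; E. Blanco, A. Giachino, A. van Hameren and P. Kotko, arXiv:2212.03572; E. Byrne, arXiv:2312.15051.

[10] A. H. Mueller, B.-W. Xiao and F. Yuan, arXiv:1308.2993.

[11] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D3 (1971) 1382; G. P. Lepage and S. J. Brodsky, Phys. Rev. D22 (1980) 2157.

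[12] V. Del Duca, A. Frizzo and F. Maltoni, hep-ph/9909464.

[13] A. H. Mueller, arXiv:1804.07249; see also Y. Hatta, arXiv:0810.0889, and S. Caron-Huot, arXiv:1501.03754.

[14] L. Motyka and A. M. Staśto, arXiv:0901.4949.

[15] Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, hep-ph/9903516; D. A. Kosower and P. Uwer, hep-ph/9903515. For the normalization see S. D. Badger and E. W. N. Glover, hep-ph/0405236. For the light-cone-gauge graphs see G. F. R. Sborlini, D. de Florian and G. Rodrigo, arXiv:1310.6841.

[16] G. Beuf, arXiv:1708.06557.

[17] T. Lappi and R. Paatelainen, arXiv:1611.00497.

[18] I. Balitsky, hep-ph/9509348; J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, hep-ph/9706377; E. Iancu, A. Leonidov and L. McLerran, hep-ph/0011241.
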